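\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsthm, mathrsfs, enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\bm}{\mathbf m}
\newcommand{\bd}{\mathbf d}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sel}{Sel}

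\begin{document}

\title[Congruences and Bloch--Kato local conditions]{Congruent Galois representations and Bloch--Kato local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, let $K$ be a $p$-adic field with ramification index $e$, and let $T$ be a lattice in a crystalline representation of $G_K$ whose Hodge--Tate weights lie in an interval of length $r$ containing $0$. We prove that the image of the Bloch--Kato group $H^1_f(K,T)$ in $H^1(K,T/p^n)$ is a functor of the Galois module $T/p^{n+c}$, for an explicit $c$ depending only on $p$, $e$ and $r$. This solves, in all weights and for all $K$, the continuity problem studied by Iovita and Marmora when $r\leq p-2$ and $e(r-1)\leq p-1$. Over $\Qp$ and the fields $\Qp(\mu_{p^m})$, our constant is asymptotically within a factor of $3$ of the best possible. We also treat de Rham representations, where a monodromy term must be added. It follows that sufficiently congruent geometric Galois representations have the same $p^n$-Selmer group.
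\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $p$ be a prime, let $K$ be a complete discretely valued extension of $\Qp$ with perfect residue field and absolute ramification index $e$, and let $T$ be a $G_K$-stable $\Zp$-lattice in a $p$-adic representation $V$. Bloch and Kato \cite{BK} define
\[
H^1_f(K,T):=\ker\big(H^1(K,T)\longrightarrow H^1(K,V\otimes B_{\crys})\big).
\]
Write $H^1_f(K,T)_n$ for the image of this group in $H^1(K,T/p^n)$. These are the local conditions at $p$ that define the $p^n$-Selmer group of a motive. Their definition involves $V$, and not only $T/p^n$. In order to compare the Selmer groups of congruent motives, one needs to know whether $H^1_f(K,T)_n$ can be recovered from a finite quotient of $T$, and from which one. This is the problem of the continuity of $H^1_f$; see the introductions to \cite{IM} and \cite{Min}.

Let us say that an integer $c\geq0$ is a \emph{modulus} for a pair of lattices $(T,T')$ if
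\begin{equation}
\label{eq:modulus}
p^c f_*H^1_f(K,T)\subset H^1_f(K,T')_n
\end{equation}
for every $n\geq1$ and every equivariant homomorphism $f:T\to T'/p^n$. In that case, any equivariant isomorphism $T/p^{n+c}\simeq T'/p^{n+c}$ carries $H^1_f(K,T)_n$ into $H^1_f(K,T')_n$ (Lemma~\ref{formal}). Away from $p$, where $H^1_f$ consists of the classes whose restriction to the inertia group $I$ is torsion, a modulus is supplied by a standard argument (cf.~\cite[\S1.3]{Rubin}), which we recall in \S\ref{subsec:selmer}.

\begin{proposition}
\label{away-from-p}
Over a nonarchimedean local field of residue characteristic different from $p$, let $p^{\tau(T)}$ be the exponent of the torsion subgroup of $H^1(I,T)$. Then $\tau(T)+\tau(T')$ is a modulus for $(T,T')$.
\end{proposition}

In particular, nothing is lost for unramified lattices. At $p$, there can be a loss even for crystalline lattices, since representations of different weights can be congruent. Our main result bounds this loss. Fix integers $a,b\geq0$ with $r:=a+b\geq1$.

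\begin{theorem}[Theorem~\ref{main}]
\label{intro-crys}
Let $T$ and $T'$ be lattices in crystalline representations of $G_K$ with Hodge--Tate weights in $[-a,b]$. Let $s\geq0$ be the least integer with $p^s(p-1)\geq e$, and put
\[
c=\lfloor 3r\ell\rfloor,\qquad
\ell=\begin{cases} p/(p-1)^2&\text{if } e=1,\\ s+p/(p-1)&\text{if } e>1.\end{cases}
\]
Then $c$ is a modulus for $(T,T')$. Consequently, for every $n\geq1$, any equivariant isomorphism $T/p^{n+c}\simeq T'/p^{n+c}$ identifies $H^1_f(K,T)_n$ with $H^1_f(K,T')_n$.
\end{theorem}

The constant is independent of $n$, of the residue field, and of the ranks of the lattices, and $p=2$ is allowed. For $K=\Qp(\mu_{p^m})$, $m\geq0$, and weights in $[0,r]$, we show in \S\ref{subsec:examples} that no constant smaller than $r\ell-O(\log r)$ will do.

For semistable lattices there is no modulus depending only on $K$ and the weights. As in Proposition~\ref{away-from-p}, one must account for monodromy. We will attach to $T$ a lattice $\Lambda\subset D_{\st}(V)$, stable under the monodromy operator $N$, and let $p^{\tau(T)}$ be the exponent of the torsion submodule of $\Lambda/N\Lambda$ (Definition~\ref{def:tau}).

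\begin{theorem}[Theorem~\ref{main} and Corollary~\ref{st-continuity}]
\label{intro-st}
Let $T$ and $T'$ be lattices in semistable representations of $G_K$ with Hodge--Tate weights in $[-a,b]$, and put $\ell=1+\lceil\log_p(e(r+1))\rceil+p/(p-1)$.
\begin{enumerate}[(i)]
\item The integer $\lfloor5r\ell\rfloor+\tau(T)+\tau(T')$ is a modulus for $(T,T')$.
\item Suppose that the two monodromy operators have the same rank, and put $c=\lfloor7r\ell\rfloor+2\tau(T)$. Then any equivariant isomorphism $T/p^{n+c}\simeq T'/p^{n+c}$ identifies $H^1_f(K,T)_n$ with $H^1_f(K,T')_n$.
\end{enumerate}
\end{theorem}

The de Rham case follows by corestriction (Corollary~\ref{de-rham}), and we obtain a comparison of global Selmer groups (Theorem~\ref{selmer}). We also find that the local condition defined by torsion crystalline extensions exceeds that of Bloch and Kato by at most the factor $p^c$ (Corollary~\ref{torsion-crys}).

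The proofs rest on the following exactness property (Theorem~\ref{right-exact}): for any surjection $T_1\to T$ of crystalline lattices with weights in $[-a,b]$, the cokernel of
\[
H^1_f(K,T_1)\longrightarrow H^1_f(K,T)
\]
is killed by $p^c$. Theorem~\ref{intro-crys} results on taking $T_1=T\times_{T'/p^n}T'$. To prove the exactness property, we describe a class in $H^1_f(K,T)$ by its coordinates $(d,h)\in D_{\crys}(V)\times D_{\mathrm{dR}}(V)$ under the Bloch--Kato exponential. We bound the denominators of $(d,h)$, lift $(d,h)$ to $T_1$, and then bound the denominators of the cocycle attached to the lift. All three estimates are made at a single Gauss valuation of $A_{\inf}$. The last of them uses a metric form of the equality $B_{\crys}^{\varphi=1}\cap B_{\mathrm{dR}}^+=\Qp$ in which nothing is lost (Lemma~\ref{frobenius}).

We now discuss earlier work. When $e=1$ and the weights are in the Fontaine--Laffaille range, $H^1_f(K,T)$ has an integral description \cite[\S4]{BK} which is compatible with congruences. For weights in $[0,1]$ and $e<p-1$, one can appeal to Raynaud's theorem \cite{Raynaud}; see \cite{MR} for applications to elliptic curves. Iovita and Marmora \cite{IM} treat $p\geq3$, $r\leq p-2$ and $e(r-1)\leq p-1$, for lattices and congruences defined over the absolutely unramified subfield of $K$, and they give examples showing that one cannot take $c=0$ in general. Min \cite{Min} avoids restrictions on $e$ and $r$ by working with syntomic cohomology and with a different notion of the reduction of $T$ modulo $p^n$. Our hypothesis concerns only the finite Galois modules. Integral descriptions of the local conditions are also studied by \v Coupek, Gazaki and Marmora \cite{CGM} and by Du and Zhao \cite{DZ}.

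The idea of trading restrictions on $e$ and $r$ for a bounded power of $p$ appears in the work of Berger \cite{Berger}, Bondarko \cite{Bondarko} and Liu \cite{Liu07, Liu12} on morphisms of torsion objects. Gauss norms are used to bound torsion in Breuil--Kisin modules by Gabber and Li \cite{GL}. Our main inputs are Kisin's theory \cite{Kisin} and the theorem of Bhatt and Scholze \cite{BS}; the latter is what makes the crystalline constant linear in $r$.

We do not determine the least possible modulus. In particular, our constant is positive whenever $e>1$, so the results with $c=0$ recalled above are not subsumed by ours.

\subsection{Notation}
\label{subsec:notation}

Let $W$ be the ring of Witt vectors of the residue field of $K$, let $K_0=W[1/p]$, and let $C$ be a completed algebraic closure of $K$. The valuation $v$ on $C$ is normalized by $v(p)=1$, and we also write $v$ for the induced valuation on the tilt $C^\flat$. Fix a uniformizer $\pi$ of $K$, with minimal polynomial $E(u)$ over $K_0$. If $e=1$ we take $\pi=p$.

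Let $A=W(\sO_C^\flat)$, with Frobenius $\varphi$. Choose a compatible system $\pi^\flat$ of $p$-power roots of $\pi$ and a compatible system $\epsilon$ of primitive $p$-power roots of unity. We embed $\fS=W[[u]]$ in $A$ by $u\mapsto[\pi^\flat]$, and put $\mu=[\epsilon]-1$ and $\mu_1=\varphi^{-1}(\mu)$. Both $E$ and $\mu/\mu_1$ generate the kernel of Fontaine's map $A\to\sO_C$.

A \emph{lattice} is a finite free $\Zp$-module $T$ with a continuous action of $G_K$, and we apply to $T$ the adjectives that apply to $V=T[1/p]$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$. We write $B_{\st}=B_{\crys}[\log u]$, with $N(\log u)=1$, and embed it in $B_{\mathrm{dR}}$ by $\log u\mapsto\log(u/\pi)$. For $T$ semistable, put $D=D(T)=(V\otimes B_{\st})^{G_K}$ and $D_K=D\otimes_{K_0}K$. Thus $D^{N=0}=D_{\crys}(V)$.

\subsection{Examples: Tate twists and Tate curves}
\label{subsec:examples}

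Two examples account for the shape of our constants. In both we use that $H^1_f(K,T)$ contains the torsion subgroup of $H^1(K,T)$.

Let $K=\Qp(\mu_{p^m})$. Put $(\nu,m')=(1,m)$ if $p^m>2$. If $K=\Qp$, put $(\nu,m')=(p-1,1)$ for $p$ odd and $(\nu,m')=(2,3)$ for $p=2$. Then $\chi^\nu$ maps both $G_K$ and its inertia subgroup onto $\Gamma=1+p^{m'}\Zp$, which is topologically generated by $\gamma=1+p^{m'}$. Suppose $J=\lfloor r/\nu\rfloor$ is positive, and let
\[
T=\Zp[x]\Big/\prod_{j=1}^J(x-\gamma^j),
\]
where $G_K$ acts through $\Gamma$ and $\gamma$ acts as $x$. This is a lattice in $\bigoplus_j\Qp(\nu j)$. Setting $x=1$ gives an equivariant surjection $f:T\to\Z/p^n$, where
\[
n=\sum_{j=1}^J v(\gamma^j-1)=m'J+v(J!).
\]
The group $H^1(\Gamma,T)=T/(x-1)$ is finite, so it inflates into $H^1_f(K,T)$. The image of a generator under $f_*$ is a totally ramified character of order $p^n$, whereas $H^1_f(K,\Zp)$ consists of the unramified characters. So every modulus for $(T,\Zp)$ is at least $n$. Moreover, the automorphism $(z,z')\mapsto(z,z'+f(z))$ of $(T\oplus\Zp)/p^n$ does not preserve $H^1_f(K,T\oplus\Zp)_1$. Legendre's formula gives $n=r\ell-O(\log r)$, and we have shown the following.

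\begin{proposition}
\label{lower-bound}
For $K=\Qp(\mu_{p^m})$ and $[-a,b]=[0,r]$, each of the two conclusions of Theorem~\ref{intro-crys} requires $c\geq r\ell-O(\log r)$ as $r\to\infty$.
\end{proposition}

Next, let $K$ be arbitrary and let $T$ be the Tate module of the Tate curve with parameter $\pi^{p^m}$. Put $T'=\Zp(1)\oplus\Zp$. There is an isomorphism $T/p^m\simeq T'/p^m$ which is the identity on $\mu_{p^m}$. The Kummer class of $\pi$ in $H^1(K,\Zp(1))$ maps to a class in $H^1(K,T)$ killed by $p^m$, hence to an element of $H^1_f(K,T)$. On the other hand, $H^1_f(K,\Zp(1))$ consists of the classes of units. So every modulus for $(T,T')$ is at least $m$, although the weights are $0$ and $1$. This is why $\tau$ appears in Theorem~\ref{intro-st}.

\section{Gauss valuations and Breuil--Kisin modules}
\label{sec:background}

This section collects known results. Until the end of Section~\ref{sec:extensions}, all lattices have weights in $[-a,b]$, and we work in one of three cases, each with its own parameters $\rho$, $s$ and $\ell$.
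\begin{enumerate}[(I)]
\item All lattices are crystalline and $e=1$. Put $\rho=1/(p-1)$, $s=0$ and $\ell=p/(p-1)^2$.
\item All lattices are crystalline and $e>1$. Put $\rho=1$, let $s\geq0$ be the least integer with $p^s(p-1)\geq e$, and put $\ell=s+p/(p-1)$.
\item All lattices are semistable. Put $\rho=1$, $s=1+\lceil\log_p(e(r+1))\rceil$ and $\ell=s+p/(p-1)$.
\end{enumerate}

\subsection{Gauss valuations}

For $t>0$ and $x=\sum_ip^i[x_i]\in A[1/p]$, put
\[
w_t(x)=\min_i\,(i+t\,v(x_i)).
\]
This extends to a $G_K$-invariant valuation on $\Frac A$ \cite[\S1.4]{FF}, and $w_t\circ\varphi=w_{pt}$. For nonzero $x\in A[1/p]$, the function $t\mapsto w_t(x)$ is continuous, concave and piecewise affine. On $\fS[1/p]$ we have $w_t(\sum c_ju^j)=\min_j(v(c_j)+jt/e)$, so $w_t(E)=\min(1,t)$. It follows that $w_{pt}(\mu_1)=w_t(\mu_1)+\min(1,t)$. Since $w_t(\mu_1)\to0$ as $t\to0$, we get $w_t(\mu_1)=\sum_{j\geq1}\min(1,t/p^j)$. In particular,
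\begin{equation}
\label{eq:w-mu}
w_t(\mu_1)=\frac t{p-1}\quad(0<t\leq p),\qquad w_\rho(\varphi^{s+1}(\mu_1))=\ell.
\end{equation}

Put $w=w_\rho$. Let $\sH$ be the completion of $\Frac A$ for $w$, and let $R$ be the closure of $\fS[1/p]$ in $\sH$. Thus $R$ is the ring of rigid functions on the disc $v(u)\geq\rho/e$ over $K_0$. Let $R^\circ\subset R$ be the subring defined by $w\geq0$. The map $\varphi$ extends to $R$ and does not decrease $w$ there. As $\rho>1/p$, the polynomials $\varphi^j(E)$ with $j\geq1$ are units of $R$.

Since $w(E^j/j!)\geq0$ for all $j$, there is a continuous equivariant map $A_{\crys}\to\sH$. Since $w(\mu)>1/(p-1)$, we have
\begin{equation}
\label{eq:log}
w(\log[\epsilon]-\mu)>w(\mu).
\end{equation}
So $\log[\epsilon]$ is nonzero in $\sH$, and the map extends to $B_{\crys}\to\sH$.

\subsection{Breuil--Kisin modules}

Let $y=u/\pi-1$, a local parameter at the point $u=\pi$. For a semistable lattice $T$, define
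\[
\iota:D\otimes_{K_0}R[1/E]\longrightarrow D_K((y))
\]
by expanding at $u=\pi$ and then applying $(1+y)^{-N}$. Let $\Fil^0D_K((y))$ consist of the series $\sum x_jy^j$ with $x_j\in\Fil^{-j}D_K$ for all $j$. It contains $y^bD_K[[y]]$.

\begin{theorem}[Kisin; Liu; Gao; Bhatt--Scholze]
\label{kisin}
There is a functor $T\mapsto\fM=\fM(T)$ from semistable lattices to finite free $\fS$-modules equipped with a semilinear map $\varphi:\fM\to\fM[1/E]$, such that $\fM(\Zp)=\fS$ and the following statements hold, functorially in $T$.
\begin{enumerate}[(a)]
\item If $\bm$ is a basis of $\fM$ and $\varphi(\bm)=\bm\Phi$, then $E^b\Phi$ and $E^a\Phi^{-1}$ have entries in $\fS$.
\item There is a $\varphi$-equivariant identification $\fM\otimes_\fS\Frac A=T\otimes\Frac A$, under which $\fM\otimes_\fS A$ is $G_K$-stable and
\[
T\otimes\mu_1^aA\subset\fM\otimes_\fS A\subset T\otimes\mu_1^{-b}A.
\]
\item There is a $\varphi$-equivariant identification $\fM\otimes_\fS R[1/E]=D\otimes_{K_0}R[1/E]$, under which $\fM\otimes_\fS R=\iota^{-1}\big(\Fil^0D_K((y))\big)$.
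\item The resulting map $D\to\fM\otimes_\fS\sH=V\otimes\sH$ is induced by the homomorphism $B_{\st}\to\sH$ that extends $B_{\crys}\to\sH$ and sends $\log u$ to $0$.
\item If $T$ is crystalline, then $\fM$ is the value on the prism $(\fS,(E))$ of a prismatic $F$-crystal in vector bundles on $\sO_K$.
\end{enumerate}
\end{theorem}

We use the covariant form of Kisin's functor, extended to all weights by Tate twists. For (a) and (c), see \cite[\S\S1.2--1.3 and Lemma 2.1.15]{Kisin}; statement (c) is the restriction to our disc of the definition of Kisin's module $\mathcal M(D)$. Statement (d) is the construction of the isomorphism in \cite[Proposition 2.1.5]{Kisin}. The inclusions in (b) follow from \cite[Theorem 3.2.2]{Liu07}, where the element $\mathfrak t$ generates $\mu_1A$, and the Galois stability is part of the main theorem of \cite{Gao} (see also \cite{Liu10}). For (e), see \cite[Theorem 1.2 and \S1.2]{BS}.

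From now on we identify $D\otimes_{K_0}\sH$, $\fM\otimes_\fS\sH$ and $V\otimes\sH$. It follows from (d) that if $\sigma\in G_K$ satisfies $\sigma(u)=[\epsilon]^ku$, then in $V\otimes\sH$ we have
\begin{equation}
\label{eq:galois}
\sigma(x)=\exp(-k\log[\epsilon]\cdot N)\,x\qquad(x\in D).
\end{equation}
In particular, $D^{N=0}$ is fixed by $G_K$.

\section{Estimates for periods}
\label{sec:estimates}

In this section we compare the integral structures on $V$ and $D$, and prove the estimates from which our constants are assembled.

\subsection{Two valuations on a filtered module}

Let $\bm$ be a basis of $\fM$, with Frobenius matrix $\Phi$. Reducing Theorem~\ref{kisin}(c) modulo $u$ identifies $D$ with $(\fM/u\fM)[1/p]$. Let $\bd$ be the basis of $D$ corresponding to $\bm$, and write $\bd=\bm P$ with $P\in\GL(R[1/E])$. Then
\begin{equation}
\label{eq:P}
P=\Phi\,\varphi(P)\,\Phi(0)^{-1},\qquad P(0)=1.
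\end{equation}
These equations determine the Taylor coefficients of $P=\sum P_ju^j$ recursively. The following is a version of Dwork's trick.

\begin{lemma}
\label{dwork}
We have $\varphi^{s+1}(P)\in\GL(R^\circ)$. In case (III) we also have $\varphi^{s-1}(P)\in\GL(R^\circ)$.
\end{lemma}

\begin{proof}
As $\varphi(E)$ is a unit of $R$, we have $\varphi(P)\in\GL(R)$. It remains to bound the coefficients of $P^{\pm1}$.

In case (III), the coefficient of $u^j$ in $\Phi$ has valuation at least $-b-j$, and $v(\Phi(0)^{-1})\geq-a$. We claim that $v(P_j)\geq-(r+1)j$. Indeed, for $j\geq1$, \eqref{eq:P} and induction give
\[
v(P_j)\geq\min_{0\leq i\leq j/p}\big(-r-(j-pi)-(r+1)i\big)\geq-(r+1)j,
\]
since $i+1\leq j$. The same argument applies to $P^{-1}=\Phi(0)\varphi(P^{-1})\Phi^{-1}$. Now $w(\varphi^{s-1}(u))=p^{s-1}/e\geq r+1$, and both assertions follow.

In cases (I) and (II), let $B\subset K_0[[u]]$ be the $p$-adic completion of the $W$-algebra with basis $\gamma_j=u^j/(p^jj!)$, $j\geq0$. For $j\geq1$, both $\varphi(\gamma_j)$ and $\gamma_j^p$ lie in $pB$, so $(B,(p))$ is a prism, and $EB=pB$. The maps $\fS\to B$ given by $u\mapsto u$ and by $u\mapsto0$ are maps of prisms inducing the same map $\sO_K\to B/p$. By Theorem~\ref{kisin}(e), we get an isomorphism
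\[
(\fM/u\fM)\otimes_WB\simeq\fM\otimes_\fS B
\]
which is compatible with $\varphi$ and becomes the identity after base change along $B\to W$, $u\mapsto0$. Its matrix satisfies \eqref{eq:P}, so $P\in\GL(B)$. Hence the coefficients of $u^j$ in $P^{\pm1}$ have valuation at least $-jp/(p-1)$. We conclude by noting that $w(\varphi^{s+1}(u))=p^{s+1}\rho/e\geq p/(p-1)$.
\end{proof}

\begin{definition}
Let $\Lambda=\Lambda(T)\subset D$ be the $W$-lattice $\varphi^{s+1}(\fM/u\fM)$. On $D\otimes\sH=V\otimes\sH$, let $w_T$ (resp., $w_\Lambda$) be the minimum of the valuations of the coordinates in a basis of $T$ (resp., $\Lambda$). For $*\in\{T,\Lambda\}$, define $w_*$ on $D_K$ by
\[
w_*\Big(\sum_{j=0}^{e-1}\pi^jx_j\Big)=\min_j\big(j/e+w_*(x_j)\big)\qquad(x_j\in D).
\]
\end{definition}

On $D_K$, the valuation $w_\Lambda$ is the one attached to $\Lambda\otimes_W\sO_K$. A morphism of lattices decreases neither valuation. The valuation $w_T$ on $V\otimes\sH$ is $G_K$-invariant, and if $T_0\subset T$ is saturated, then $w_T$ restricts to $w_{T_0}$. We write $w_{\Lambda(T)}$ when the lattice must be specified.

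\begin{proposition}
\label{comparison}
The following statements hold.
\begin{enumerate}[(i)]
\item On $D\otimes\sH$ and on $D_K$, we have $w_\Lambda-b\ell\leq w_T\leq w_\Lambda+a\ell$.
\item If $x\in D\otimes R$, then $w_\Lambda(\varphi(x))\geq w_\Lambda(x)-b$.
\item If $m\in\fM$, then $E^am\in D\otimes R$ and $w_\Lambda(m)\geq-a(s+1)\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\varphi^{s+1}(\bd)=\varphi^{s+1}(\bm)\varphi^{s+1}(P)$, so by Lemma~\ref{dwork}, $\varphi^{s+1}(\bm)$ is a basis of $\Lambda\otimes_WR^\circ$. If $\Omega$ is the matrix of $\bm$ in a basis of $T$, then $\mu_1^b\Omega$ and $\mu_1^a\Omega^{-1}$ have entries in $A$, and $\varphi^{s+1}(\Omega)$ is the matrix of $\varphi^{s+1}(\bm)$. So (i) follows from \eqref{eq:w-mu}. The matrix of $\varphi$ in the basis $\varphi^{s+1}(\bd)$ is $\varphi^{s+1}(\Phi(0))$, which gives (ii). Finally, (iii) follows from Theorem~\ref{kisin}(a) and the equality $\bm=\varphi^{s+1}(\bm)\,\varphi^s(\Phi)^{-1}\cdots\Phi^{-1}$.
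\end{proof}

\begin{lemma}
\label{lifting}
Let $T_1\to T$ be a surjection of lattices. Every $x$ in $D(T)$ (resp., $D(T)_K$) has a lift $x_1$ in $D(T_1)$ (resp., $D(T_1)_K$) with $w_{\Lambda(T_1)}(x_1)\geq w_T(x)-a\ell$.
\end{lemma}

\begin{proof}
It is enough to treat $x\in D(T)$. Using a $\Zp$-linear section, lift $x$ to $\tilde x\in T_1\otimes\sH=D(T_1)\otimes\sH$ with $w_{T_1}(\tilde x)=w_T(x)$. Then $w_{\Lambda(T_1)}(\tilde x)\geq w_T(x)-a\ell$. Since $K_0$ is spherically complete, the Hahn--Banach theorem gives a $K_0$-linear retraction $\sH\to K_0$ that does not decrease valuations. Apply it to the coordinates of $\tilde x$ in a basis of $\Lambda(T_1)$.
\end{proof}

\subsection{Monodromy}

The next lemma is a weak form of the integrality of monodromy studied in \cite{Liu12}. We give a direct proof.

\begin{lemma}
\label{N-integral}
We have $N\Lambda\subset\Lambda$.
\end{lemma}

\begin{proof}
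We may assume that we are in case (III). Let $\Lambda'=\varphi^{s-1}(\fM/u\fM)$. By Lemma~\ref{dwork}, $\varphi^{s-1}(\bm)$ is a basis of $\Lambda'\otimes R^\circ$, and by Theorem~\ref{kisin}(b), its $A$-span is $G_K$-stable. So $G_K$ preserves the valuation on $D\otimes\sH$ attached to $\Lambda'$. As $\pi$ has no $p$-th root in $K$, there is a $\sigma$ for which the $k$ of \eqref{eq:galois} is a unit. The matrix of $\exp(-k\log[\epsilon]\cdot N)$ in a basis of $\Lambda'$ then has entries with $w\geq0$.

For a polynomial $\sum c_jz^j$ over $K_0$, we have $w_t(\sum c_j\mu^j)=\min_j(v(c_j)+jw_t(\mu))$. This is clear when $w_t(\mu)$ is irrational, and follows for all $t$ by continuity. By \eqref{eq:log}, the same formula holds for $w$ with $\log[\epsilon]$ in place of $\mu$. Since $w(\mu)=p/(p-1)\leq2$, the linear term of the exponential shows that $p^2N\Lambda'\subset\Lambda'$. The lemma follows, because $\Lambda=\varphi^2(\Lambda')$ and $N\varphi^2=p^2\varphi^2N$.
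\end{proof}

\begin{definition}
\label{def:tau}
Let $p^{\tau(T)}$ be the exponent of the torsion submodule of $\Lambda/N\Lambda$. Put $\beta(T)=0$ in cases (I) and (II), and $\beta(T)=r\ell+\tau(T)$ in case (III).
\end{definition}

\begin{lemma}
\label{kill-N}
Let $T_0\subset T$ be a saturated sublattice, and let $x\in D(T)$ satisfy $Nx\in ND(T_0)$. Then there is $x'\in x+D(T_0)$ with $Nx'=0$ and $w_{\Lambda(T)}(x')\geq w_{\Lambda(T)}(x)-\beta(T_0)$.
\end{lemma}

\begin{proof}
In cases (I) and (II), take $x'=x$. In case (III), Proposition~\ref{comparison}(i) and Lemma~\ref{N-integral} give
\[
w_{\Lambda(T_0)}(Nx)\geq w_T(Nx)-a\ell\geq w_{\Lambda(T)}(x)-r\ell.
\]
By the definition of $\tau$, there is $x_0\in D(T_0)$ with $Nx_0=Nx$ and $w_{\Lambda(T_0)}(x_0)\geq w_{\Lambda(T_0)}(Nx)-\tau(T_0)$. Take $x'=x-x_0$.
\end{proof}

\subsection{Expansions at the uniformizer}

In this subsection we are in case (II) or (III), so that $w(E/p)=0$. Put $\delta=v(e)+1/(p-1)$. Since $v(e)\leq s$, we have
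\begin{equation}
\label{eq:delta}
\delta+1\leq\ell.
\end{equation}

\begin{lemma}
\label{expansion}
The following statements hold.
\begin{enumerate}[(i)]
\item If $x\in E^{-a}(D\otimes R)$, then the constant term $x_0$ of $\iota(x)$ satisfies $w_\Lambda(x_0)\geq w_\Lambda(x)-a\delta$.
\item If $h\in D_K$, then there is $g\in D\otimes R$ with $\iota(g)\equiv h\pmod{y^b}$ and $w_\Lambda(g)\geq w_\Lambda(h)-b\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D_K[[y]]$, put $w^*(\sum z_iy^i)=\inf_i(w_\Lambda(z_i)+i/(p-1))$, and define $w^*$ on $K[[y]]$ similarly. By Lemma~\ref{N-integral}, the operator $\binom{-N}{i}$ lowers $w_\Lambda$ by at most $v(i!)\leq i/(p-1)$. As $u^j=\pi^j(1+y)^j$, it follows that
\[
w^*(\iota(x))\geq w_\Lambda(x)\qquad(x\in D\otimes R).
\]

Write $E=\sum E_ju^j$ and $E/p=\sum_{i\geq1}\lambda_iy^i$, so that
\[
i\lambda_i=\frac1p\sum_{j=1}^e\binom{j-1}{i-1}jE_j\pi^j.
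\]
The nonzero terms $jE_j\pi^j$ have distinct valuations. Therefore $v(\lambda_1)\leq v(e)$ and $v(\lambda_i)\geq v(\lambda_1)-v(i)$. Since $v(i)\leq(i-1)/(p-1)$, we obtain
\[
E/p=\lambda_1yU,\qquad U\in1+yK[[y]],\qquad w^*(U^{\pm1})\geq0.
\]
Part (i) now follows from $\iota(x)=\lambda_1^{-a}y^{-a}U^{-a}\iota((E/p)^ax)$.

For (ii), suppose that $z=z_iy^i+z_{i+1}y^{i+1}+\cdots$ satisfies $w^*(z)\geq w_\Lambda(h)$. Write $\lambda_1^{-i}z_i=\sum_{j<e}\pi^jx_j$ with $x_j\in D$, and put $g_i=(E/p)^i\sum_ju^jx_j$. Then
\[
w_\Lambda(g_i)=w_\Lambda(z_i)-iv(\lambda_1)\geq w_\Lambda(h)-i\delta.
\]
Moreover, $\iota(g_i)=\lambda_1^iy^iU^i\iota(\sum_ju^jx_j)$ is congruent to $z$ modulo $y^{i+1}$ and satisfies $w^*(\iota(g_i))\geq w_\Lambda(h)$. So we may repeat the construction with $z-\iota(g_i)$ and $i+1$. Start with $z=h$ and $i=0$, and let $g=\sum_{i<b}g_i$.
\end{proof}

\subsection{Approximate fixed points of Frobenius}

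We return to all three cases. The point of the next lemma is that $\mu_1$ does not vanish between the Gauss valuations $w_\rho$ and $w_{p\rho}$.

\begin{lemma}
\label{frobenius}
For every $x\in\mu_1^{-b}A[1/p]$, there is $\alpha\in\Qp$ with
\[
w(x-\alpha)\geq w(\varphi(x)-x).
\]
\end{lemma}

\begin{proof}
Suppose that $w(\varphi(x)-x)>w(x)$. We will show that $w(x)$ is an integer and that $w(x-\alpha)>w(x)$ for some $\alpha\in\Qp$. Replacing $x$ by $x-\alpha$ does not change $\varphi(x)-x$, so the lemma follows by iteration, passing to the limit if $\varphi(x)=x$.

By \eqref{eq:w-mu}, the piecewise affine function $\psi(t)=w_t(x)$ is concave on $(0,p]$. For $t$ near $\rho$ we have $w_t(\varphi(x)-x)>\psi(t)$, and hence $\psi(pt)=\psi(t)$. Writing $\psi'$ for the left derivative, we get
\[
\psi(\rho)=\psi(p\rho),\qquad\psi'(\rho)=p\,\psi'(p\rho).
\]
By concavity, the first equality gives $\psi'(\rho)\geq0\geq\psi'(p\rho)$. By the second, both derivatives vanish. So $\psi$ is constant on an interval $I=(\rho',p\rho)$ with $0<\rho'<\rho$.

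The functions $w_t(\mu_1^bx)$ and $w_t(\mu_1)$ are thus affine on $I$. Hence, in the Teichm\"uller expansion of each of $\mu_1^bx$ and $\mu_1$, a single term strictly dominates throughout $I$. Dividing, we find $k\in\Z$ and $z\in C^\flat$ with $w_t(x-p^k[z])>\psi(t)$ for all $t\in I$. As $\psi(t)=k+tv(z)$ is constant on $I$, we have $v(z)=0$ and $w(x)=k$.

Take $t$ slightly smaller than $\rho$, so that $t$ and $pt$ lie in $I$. Then $w_t$ exceeds $k$ on each of
\[
x-p^k[z],\qquad\varphi(x)-p^k[z^p],\qquad\varphi(x)-x.
\]
So $w_t([z^p]-[z])>0$, which implies $v(z^p-z)>0$. Hence $v(z-z_0)>0$ for some $z_0\in\mathbb F_p$. Then $w([z]-[z_0])>0$, and we may take $\alpha=p^k[z_0]$.
\end{proof}

\section{Extensions, cocycles, and right exactness}
\label{sec:extensions}

We now pass in both directions between classes in $H^1_f$ and their coordinates, keeping track of denominators.

\subsection{From coordinates to cocycles}

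\begin{construction}
\label{constr}
Let $T$ be a lattice, let $d\in D^{N=0}$ and let $h\in D_K$. Make $D\oplus K_0\eta$ into a filtered $(\varphi,N)$-module by setting $\varphi(\eta)=\eta+d$ and $N\eta=0$, with filtration
\[
\Fil^i=\begin{cases}\Fil^iD_K\oplus K(\eta+h)&\text{if }i\leq0,\\ \Fil^iD_K&\text{if }i>0.\end{cases}
\]
This is an extension of weakly admissible modules, so it is weakly admissible. By \cite{CF} it corresponds to a semistable extension
\[
0\longrightarrow V\longrightarrow V(d,h)\longrightarrow\Qp\longrightarrow0.
\]
The class of this extension lies in $H^1_f(K,V)$, because $\eta\in D_{\crys}(V(d,h))$ lifts $1$.
\end{construction}

\begin{proposition}
\label{cocycle}
Let $\gamma$ be a real number such that $w_\Lambda(d)\geq\gamma$ and $w_\Lambda(h)\geq\gamma+b\ell$. In case (I), assume that $h=0$. Then there is a lift $z\in V(d,h)$ of $1\in\Qp$ such that $z-\eta\in V\otimes\sH$ satisfies
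\[
w_T(z-\eta)\geq\gamma-b\ell.
\]
\end{proposition}

\begin{proof}
Choose $g\in D\otimes R$ as in Lemma~\ref{expansion}(ii), taking $g=0$ in case (I). By \eqref{eq:delta} we have $w_\Lambda(g)\geq\gamma+b$, so Proposition~\ref{comparison} gives
\begin{equation}
\label{eq:g-bounds}
w_T(g)\geq\gamma-b\ell,\qquad w_T(d+\varphi(g)-g)\geq\gamma-b\ell.
\end{equation}

Let $X$ be any $G_K$-stable lattice in $V(d,h)$. Since $\iota(\eta+g)\equiv\eta+h\pmod{y^b}$, Theorem~\ref{kisin}(c) shows that $\eta+g\in\fM(X)\otimes R$. Choose a sequence $m_i\in\fM(X)[1/p]$ converging to $\eta+g$ in $\fM(X)\otimes R$. As $\varphi$ is continuous on $R$, the sequence $\varphi(m_i)-m_i$ converges to $d+\varphi(g)-g$ in $V(d,h)\otimes\sH$.

Fix a lift $z_0\in V(d,h)$ of $1$. By Theorem~\ref{kisin}(b), we may write $m_i=z_0\otimes j_i+x_i$ with $j_i\in\mu_1^{-b}A[1/p]$ and $x_i\in T\otimes\mu_1^{-b}A[1/p]$. Then, in $V\otimes\sH$,
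\[
x_i\longrightarrow\eta+g-z_0,\qquad\varphi(x_i)-x_i\longrightarrow d+\varphi(g)-g.
\]
By \eqref{eq:g-bounds}, we can fix $i$ so large that $w_T\geq\gamma-b\ell$ on both $x_i-(\eta+g-z_0)$ and $\varphi(x_i)-x_i$. Applying Lemma~\ref{frobenius} to the coordinates of $x_i$ in a basis of $T$, we find $\alpha\in V$ with $w_T(x_i-\alpha)\geq\gamma-b\ell$. Put $z=z_0+\alpha$. The claim follows from
\[
z-\eta=\big(x_i-(\eta+g-z_0)\big)-(x_i-\alpha)+g.\qedhere
\]
\end{proof}

\subsection{From cocycles to coordinates}

Let $\xi\in H^1_f(K,T)$, and let
\[
0\longrightarrow T\longrightarrow X\longrightarrow\Zp\longrightarrow0
\]
be the corresponding extension. By the definition of $H^1_f$, the element $1$ lifts to $D_{\crys}(X[1/p])$. So $X$ is semistable, and it is crystalline if $T$ is. Its weights lie in $[-a,b]$.

\begin{proposition}
\label{coordinates}
There are lifts $\eta\in D(X)^{N=0}$ and $\omega\in\Fil^0D(X)_K$ of $1$ such that, with $d=\varphi(\eta)-\eta$ and $h=\omega-\eta$,
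\[
w_X(\eta),\ w_T(d)\geq-2r\ell-\beta(T),\qquad w_T(h)\geq-2r\ell+b\ell-\beta(T).
\]
In case (I) we may take $h=0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{kisin}(b), the image of $\fM(X)\to\fS$ generates an ideal of $A$ containing $\mu_1^a$. The map $A\to\sO_C$ sends $u$ to $\pi$, and sends $\mu_1$ to an element of valuation $1/(p-1)$. Hence there is $m\in\fM(X)$ whose image $j\in\fS$ satisfies $v(j(\pi))\leq a/(p-1)$. Let $m_0$ be the constant term of $\iota(m)$. By Theorem~\ref{kisin}(c), the element $\omega=m_0/j(\pi)$ lies in $\Fil^0D(X)_K$, and it lifts $1$. For the rest of the proof, $w_\Lambda$ means $w_{\Lambda(X)}$.

Suppose that we are in case (II) or (III). By Proposition~\ref{comparison}(iii) and Lemma~\ref{expansion}(i),
\[
w_\Lambda(\omega)\geq-a(s+1)-a\delta-\frac a{p-1}=-a\ell-a\delta.
\]
By Lemma~\ref{lifting}, there is a lift $\eta'\in D(X)$ of $1$ with $w_\Lambda(\eta')\geq-a\ell$. Since some lift of $1$ is killed by $N$, we have $N\eta'\in ND(T)$. So Lemma~\ref{kill-N} gives a lift $\eta\in D(X)^{N=0}$ with $w_\Lambda(\eta)\geq-a\ell-\beta(T)$. By Proposition~\ref{comparison},
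\[
w_X(\eta),\ w_T(d)\geq-r\ell-b-\beta(T),\qquad w_T(h)\geq-r\ell-a\delta-\beta(T).
\]
The required bounds follow from \eqref{eq:delta}.

In case (I), we have $E=u-p=py$. Since $\rho\leq1$, our disc is also the disc $v(E)\geq\rho$, and $w$ is the Gauss valuation in the coordinate $E$. Expanding $m$ in powers of $E$, we get $w_\Lambda(m_0)\geq w_\Lambda(m)\geq-a\rho$. Put $\eta=\omega$, so that $h=0$ and $w_\Lambda(\eta)\geq-2a\rho$. As $\eta\in\Fil^0D(X)$, Theorem~\ref{kisin}(c) allows us to write $\eta=\bm\mathbf g$, where $\bm$ is a basis of $\fM(X)$ and $\mathbf g$ is a column vector over $R$. By Lemma~\ref{dwork}, $\varphi(\bm)=\bm\Phi$ is a basis of $\Lambda(X)\otimes R^\circ$. Therefore
\[
w_\Lambda(\varphi(\eta))=w(\varphi(\mathbf g))\geq w(\mathbf g)\geq w(\Phi)+w_\Lambda(\eta)\geq-(2a+b)\rho.
\]
So $w_X(\eta)$ and $w_T(d)$ are at least $-(2a+b)\rho-b\ell$. This is at least $-2r\ell$, because $\rho\leq\ell$.
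\end{proof}

Note that $d\in D(T)^{N=0}$, and that the choice of $\eta$ and $\omega$ identifies $X[1/p]$ with $V(d,h)$.

\subsection{Right exactness up to bounded torsion}

\begin{theorem}
\label{right-exact}
Let $0\to T_0\to T_1\to T\to0$ be an exact sequence of lattices. In case (III), assume that it splits after inverting $p$. Put $c_0=3r\ell+\beta(T)+\beta(T_0)$ and $c=\lfloor c_0\rfloor$. Then $p^c$ kills the cokernel of $H^1_f(K,T_1)\to H^1_f(K,T)$.
\end{theorem}

\begin{proof}
Let $\xi\in H^1_f(K,T)$, and take $X$, $\eta$, $d$ and $h$ as in Proposition~\ref{coordinates}. Lift $d$ and $h$ to $d_1\in D(T_1)$ and $h_1\in D(T_1)_K$ using Lemma~\ref{lifting}, with $h_1=0$ in case (I). We have $Nd_1\in ND(T_0)$: this is trivial in cases (I) and (II), and in case (III) it follows from $Nd=0$ and the splitting. After modifying $d_1$ by Lemma~\ref{kill-N}, we have $Nd_1=0$ and
\[
w_{\Lambda(T_1)}(d_1)\geq\gamma,\qquad w_{\Lambda(T_1)}(h_1)\geq\gamma+b\ell,
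\]
where $\gamma=-2r\ell-a\ell-\beta(T)-\beta(T_0)=-c_0+b\ell$.

Let $V_1=T_1[1/p]$, and let $\eta_1$ be the distinguished vector in Construction~\ref{constr} for $V_1(d_1,h_1)$. By Proposition~\ref{cocycle}, there is a lift $z_1\in V_1(d_1,h_1)$ of $1$ with $w_{T_1}(z_1-\eta_1)\geq-c_0$. By \eqref{eq:galois}, $\eta_1$ is fixed by $G_K$. So for $\sigma\in G_K$,
\[
w_{T_1}\big((\sigma-1)z_1\big)=w_{T_1}\big((\sigma-1)(z_1-\eta_1)\big)\geq-c_0.
\]
Since $w_{T_1}$ takes integer values on $V_1\smallsetminus\{0\}$, the cocycle $\sigma\mapsto(\sigma-1)p^cz_1$ has values in $T_1$. Its class $\xi_1$ lies in $H^1_f(K,T_1)$.

It remains to check that $\xi_1$ maps to $p^c\xi$ exactly, and not merely up to torsion. Sending $\eta_1$ to $\eta$ defines a morphism of extensions $V_1(d_1,h_1)\to V(d,h)=X[1/p]$. The image $z$ of $z_1$ satisfies $w_X(z-\eta)\geq-c_0$, and we also have $w_X(\eta)\geq-c_0$. Hence $p^cz$ lies in $X$. It lifts $p^c\in\Zp$, so the cocycle $\sigma\mapsto(\sigma-1)p^cz$ represents $p^c\xi$.
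\end{proof}

\section{Results on congruent representations}
\label{sec:results}

\subsection{Continuity of the local conditions}

For an equivariant map $f:T\to T'/p^n$, let $T_f\subset T\oplus T'$ be the lattice of pairs $(x,x')$ such that $x'$ reduces to $f(x)$. The projection $T_f\to T$ is surjective, its kernel is $p^nT'\simeq T'$, and it splits after inverting $p$. The following lemma is formal, and it holds over all local fields.

\begin{lemma}
\label{formal}
Let $T$ and $T'$ be lattices, and let $c\geq0$ be an integer.
\begin{enumerate}[(i)]
\item If $p^c$ kills the cokernel of $H^1_f(K,T_f)\to H^1_f(K,T)$ for all $n$ and $f$, then $c$ is a modulus for $(T,T')$.
\item If $c$ is a modulus for $(T,T')$, then the reduction modulo $p^n$ of any equivariant map $f:T/p^{n+c}\to T'/p^{n+c}$ sends $H^1_f(K,T)_n$ into $H^1_f(K,T')_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in H^1_f(K,T)$. For (i), lift $p^c\xi$ to $H^1_f(K,T_f)$ and project to $H^1_f(K,T')$. The resulting class reduces to $p^cf_*\xi$.

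For (ii), we may assume $c>0$. Choose $\xi'\in H^1_f(K,T')$ reducing to $p^cf_*\xi$ in $H^1(K,T'/p^{n+c})$. Then $\xi'$ vanishes in $H^1(K,T'/p^c)$, so $\xi'=p^c\xi''$. Here $\xi''$ lies in $H^1_f(K,T')$, since this subgroup of $H^1(K,T')$ is saturated. The difference of the images of $f_*\xi$ and $\xi''$ in $H^1(K,T'/p^n)$ is killed by the map induced by $p^c:T'/p^n\to T'/p^{n+c}$. It therefore lies in the image of the connecting map from $H^0(K,T'/p^c)$. That map factors through the torsion subgroup of $H^1(K,T')$, which is contained in $H^1_f(K,T')$.
\end{proof}

\begin{theorem}
\label{main}
Let $T$ and $T'$ be lattices with weights in $[-a,b]$. In cases (I) and (II), $\lfloor3r\ell\rfloor$ is a modulus for $(T,T')$. In case (III), $\lfloor5r\ell\rfloor+\tau(T)+\tau(T')$ is a modulus for $(T,T')$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{right-exact} to $T_f\to T$, and use Lemma~\ref{formal}(i).
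\end{proof}

These constants are symmetric in $T$ and $T'$. Applying Lemma~\ref{formal}(ii) to an isomorphism and to its inverse completes the proof of Theorem~\ref{intro-crys}.

For crystalline $T$, we can say how $H^1_f(K,T)_n$ is recovered from $T/p^{n+c}$. Let $H^1_{[-a,b]}(K,T/p^n)$ be the set of classes for which the corresponding extension of $\Z/p^n$ by $T/p^n$ is a quotient of a crystalline lattice with weights in $[-a,b]$. This set depends only on $T/p^n$. Conditions of this kind arise in deformation theory; see \cite{Ram} and \cite{KP}.

\begin{corollary}
\label{torsion-crys}
Let $T$ and $c$ be as in Theorem~\ref{intro-crys}. Then
\[
p^cH^1_{[-a,b]}(K,T/p^n)\subset H^1_f(K,T)_n\subset H^1_{[-a,b]}(K,T/p^n),
\]
and $H^1_f(K,T)_n$ is the image of $H^1_{[-a,b]}(K,T/p^{n+c})$ in $H^1(K,T/p^n)$.
\end{corollary}

\begin{proof}
The second inclusion holds because a class in $H^1_f(K,T)$ defines a crystalline extension. Now let $M$ be an extension of $\Z/p^m$ by $T/p^m$ which is a quotient of a crystalline lattice $L$ with weights in $[-a,b]$. Let $L_0$ be the kernel of $L\to\Z/p^m$, and let $f:L_0\to T/p^m$ be the induced map. The lattice $L\times_{\Z/p^m}\Zp\subset L\oplus\Zp$ is a crystalline extension of $\Zp$ by $L_0$. It defines a class $\xi\in H^1_f(K,L_0)$, and $f_*\xi$ is the class of $M$. Since $c$ is a modulus for $(L_0,T)$, taking $m=n$ gives the first inclusion. Taking $m=n+c$ and using Lemma~\ref{formal}(ii) gives the last assertion.
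\end{proof}

\begin{corollary}
\label{st-continuity}
In case (III), let $T$ and $T'$ be lattices with weights in $[-a,b]$ whose monodromy operators have the same rank. Put $c=\lfloor7r\ell\rfloor+2\tau(T)$. Then any equivariant isomorphism $f:T/p^{n+c}\simeq T'/p^{n+c}$ identifies $H^1_f(K,T)_n$ with $H^1_f(K,T')_n$.
\end{corollary}

\begin{proof}
Put $\tau=\tau(T)$. By Theorem~\ref{main} and Lemma~\ref{formal}(ii), it is enough to show that $\tau(T')\leq\tau+2r\ell$. Let $\nu$ be the common rank of the monodromy operators, which we may assume positive. By the theory of elementary divisors, there are $x_1,\dots,x_\nu\in\Lambda(T)$ such that $w_{\Lambda(T)}(Nx)\leq\tau$ whenever $x=\sum k_ix_i$ with $(k_i)\in W^\nu\smallsetminus pW^\nu$. By Lemma~\ref{lifting} and Proposition~\ref{comparison}(i), $x_i$ lifts to an element $(x_i,x_i')$ of $D(T_f)=D(T)\oplus D(T')$ with $w_{\Lambda(T_f)}\geq-r\ell$. In particular, $p^{\lfloor r\ell\rfloor}x_i'\in\Lambda(T')$.

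Let $x$ be as above and put $x'=\sum k_ix_i'$. Then $w_{T_f}(Nx,Nx')\geq-r\ell-b\ell$. Choose a $\Zp$-linear isomorphism $\tilde f:T\to T'$ lifting $f$. The map $(z,z')\mapsto z'-\tilde f(z)$ sends $T_f$ into $p^{n+c}T'$, and $n+c>\tau+2r\ell$. Therefore
\[
w_{T'}\big(Nx'-\tilde f(Nx)\big)\geq n+c-r\ell-b\ell>\tau+a\ell\geq w_T(Nx).
\]
So $w_{T'}(Nx')=w_T(Nx)$, and hence $w_{\Lambda(T')}(Nx')\leq\tau+r\ell$. Thus the elements $p^{\lfloor r\ell\rfloor}Nx_i'$ span a submodule of $N\Lambda(T')$ of rank $\nu$ whose elementary divisors in $\Lambda(T')$ have valuation at most $\tau+2r\ell$. As $N\Lambda(T')$ itself has rank $\nu$, the claim follows.
\end{proof}

Every de Rham representation becomes semistable over a finite extension of $K$. So the following corollary gives a modulus for every pair of de Rham lattices.

\begin{corollary}
\label{de-rham}
Let $L/K$ be a finite extension over which $T$ and $T'$ are semistable, and let $c_L$ be the modulus given by Theorem~\ref{main} over $L$. Then $c_L+v([L:K])$ is a modulus for $(T,T')$ over $K$.
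\end{corollary}

\begin{proof}
Restriction and corestriction preserve $H^1_f$ and commute with change of coefficients, and their composite is multiplication by $[L:K]$. Restrict a class to $L$, apply \eqref{eq:modulus} there, and corestrict.
\end{proof}

\subsection{Results on Selmer groups}
\label{subsec:selmer}

\begin{proof}[Proof of Proposition~\ref{away-from-p}]
If $\xi\in H^1_f(K,T)$, then $p^{\tau(T)}\xi$ vanishes on $I$, so it lies in $H^1(G_K/I,T^I)$. For any $f:T\to T'/p^n$, the cokernel of $T_f^I\to T^I$ is torsion and embeds in $H^1(I,p^nT')$, so it is killed by $p^{\tau(T')}$. The functor $H^1(G_K/I,-)$ is right exact. Hence $p^{\tau(T)+\tau(T')}\xi$ lifts to an unramified class in $H^1(K,T_f)$, and Lemma~\ref{formal}(i) applies.
\end{proof}

Now let $F$ be a number field. Let $T$ and $T'$ be lattices in representations of $G_F$ that are unramified at almost all places and de Rham at the places above $p$. Define
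\[
\Sel_{p^n}(F,T)=\big\{\xi\in H^1(F,T/p^n):\ \xi_{\mathfrak q}\in H^1_f(F_{\mathfrak q},T)_n\text{ for every place }\mathfrak q\big\},
\]
where $H^1_f=H^1$ at the archimedean places. If $T$ is the Tate module of an abelian variety, this is the usual $p^n$-Selmer group \cite[Example 3.11]{BK}.

For $\mathfrak q\mid p$, let $c_{\mathfrak q}$ be the modulus given by Theorem~\ref{main} or Corollary~\ref{de-rham}. For the other finite places, let $c_{\mathfrak q}$ be the modulus given by Proposition~\ref{away-from-p}; it is zero if $T$ and $T'$ are unramified at $\mathfrak q$. For archimedean $\mathfrak q$, the integer $c_{\mathfrak q}=v(2)$ is a modulus, since $H^1(F_{\mathfrak q},T)$ is killed by $2$.

\begin{theorem}
\label{selmer}
Let $c=\max_{\mathfrak q}c_{\mathfrak q}$. For every $n\geq1$, any $G_F$-equivariant isomorphism $T/p^{n+c}\simeq T'/p^{n+c}$ induces an isomorphism
\[
\Sel_{p^n}(F,T)\simeq\Sel_{p^n}(F,T').
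\]
\end{theorem}

\begin{proof}
At every place, $c$ is a modulus for both $(T,T')$ and $(T',T)$. By Lemma~\ref{formal}(ii), the induced isomorphism $T/p^n\simeq T'/p^n$ identifies all of the local conditions.
\end{proof}

\end{document}
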